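# Descending sequences without splittings: a short proof that Det(DS) ≡ lim

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goh, Pauly and Valenti proved that a single-valued function into Baire space is Weihrauch reducible to the descending sequence problem DS exactly when it is reducible to the limit operator. We give a short, self-contained proof. The upper bound rests on one observation: after a c.e. set is deleted from the order, every finite descending sequence gives only correct output, whether or not it extends to an infinite one. The same proof shows that the hierarchy of arithmetically presented versions of DS does not collapse. One further step extends it to bad sequences in quasi-orders.

## 1. The theorem and earlier proofs

A problem $f$ is *Weihrauch reducible* to $g$, written $f\le_W g$, if there are Turing functionals $\Phi,\Psi$ with the following property. Whenever $x$ names an instance of $f$, $\Phi(x)$ names an instance of $g$. Whenever $y$ names a solution of that $g$-instance, $\Psi(x,y)$ names a solution of the $f$-instance. See [1] for background.

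The problem $\mathsf{DS}$ takes the characteristic function of an ill-founded linear order on a subset of $\mathbb N$ and asks for an infinite strictly descending sequence. The function $\mathsf{lim}$ takes a convergent sequence in $\mathbb N^{\mathbb N}$ to its limit. The main theorem of [3] is the following.

**Theorem 1** (Goh–Pauly–Valenti [3, Theorem 4.16]). *Let $\mathbf X$ be a represented space and let $f:\subseteq\mathbf X\to\mathbb N^{\mathbb N}$ be single-valued. Then $f\le_W\mathsf{DS}$ if and only if $f\le_W\mathsf{lim}$.*

The *deterministic part* $\mathrm{Det}(g)$ is the greatest Weihrauch degree of such a function $f$ below $g$. Since $\mathsf{lim}$ is itself such a function, Theorem 1 says that $\mathrm{Det}(\mathsf{DS})\equiv_W\mathsf{lim}$.

### Earlier proofs

The simplest earlier proof I know is the original one. Together with its extension to the hierarchy, it has three parts.

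- **Upper bound** [3, Lemma 4.9 and Theorem 4.16]. The function $f$ is split into coordinates. For each coordinate and each stage, one collects the finite descending sequences on which $\Psi$ has converged and selects one whose last term is highest. One shows that almost all selected sequences extend to infinite descending sequences, and takes the limit of their outputs.
- **Lower bound.** This is imported by relativizing a construction of Marcone and Shore [6, Lemma 4.2] and using the equivalence of $\mathsf{lim}$ with the Turing jump.
- **Hierarchy** [3, Corollary 5.9 and Theorem 5.10]. The deterministic parts of the higher levels are computed using cylinders, the cylindrical decomposition lemma, and theorems relating $\mathrm{Det}$ to compositional products and jumps.

The sequel [4, Corollary 5.5] proves $\mathrm{Det}(\mathsf{BS})\equiv_W\mathsf{lim}$ for the strictly stronger bad sequence problem $\mathsf{BS}$, through a separate analysis of finitary parts. The original method does not extend to $\mathsf{BS}$, because extendible elements of a partial order cannot be computably guessed with only finitely many errors [4, §3].

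### What is new

The theorems below are known or follow from [3, 4]. The contribution is the proof.

1. The upper bound (§2) uses one co-c.e. set and an unrestricted search. It has no selection rule, no sequence of guesses at the answer, and no convergence argument for such guesses. It never needs to find an extendible sequence.
2. The lower bound (§3) is one explicit lexicographic order, built directly from the input to $\mathsf{lim}$.
3. The hierarchy theorem (§4) follows by counting quantifiers in these two proofs. No algebra of Weihrauch degrees is used.
4. The same method gives the theorem for bad sequences (§5).

Sections 2 and 3 are the whole proof of Theorem 1 and use no cited result. Section 4 uses only Post's theorem and the limit lemma.

Two ingredients are classical. Computing a function by search in the absence of splittings goes back at least to Spector [8]. The order in §3 is a Kleene–Brouwer-style form of the true-stage idea of Dekker [2], which also underlies the orders in [5, §4] and [6]. For §3, I claim only the direct formulation and verification.

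## 2. The upper bound

Suppose that $f$ is single-valued and $f\le_W\mathsf{DS}$ via $\Phi,\Psi$. Fix a name $x$ of an instance. Let $z\in\mathbb N^{\mathbb N}$ be the value of $f$ there, and let $L$ be the order named by $\Phi(x)$.

The *output* of a finite sequence $\sigma$ is the finite partial function obtained by running $\Psi$ with oracles $x,\sigma$ for $|\sigma|$ steps on each input below $|\sigma|$. A query beyond $\sigma$ counts as divergence. For every infinite descending sequence in $L$, the outputs of its initial segments have union $z$. Two finite sequences *split* if their outputs take different values at some input where both are defined.

> Call $a\in L$ **safe** if no two finite descending sequences with all terms $\ge_L a$ split.

For the verification, fix an infinite descending sequence $y$ in $L$.

**(a) Every term $y(j)$ is safe.** A finite descending sequence with all terms $\ge_L y(j)$ stays descending when followed by $y(j+1),y(j+2),\dots$. Its output is therefore contained in $z$, so no two such sequences split.

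**(b) Every finite descending sequence $\sigma$ of safe elements has output contained in $z$.** For each $m\ge1$, the $L$-least element occurring in $\sigma$ or $y{\restriction}m$ is safe, by hypothesis or by (a). Hence $\sigma$ and $y{\restriction}m$ do not split. The outputs of the sequences $y{\restriction}m$ have union $z$, and (b) follows.

The set of unsafe elements is c.e. in $x$, uniformly. One application of $\mathsf{lim}$ to the stages of its enumeration gives its characteristic function. To compute $z(n)$, search for any finite descending sequence of safe elements whose output is defined at $n$, and return that value. The search halts by (a), and the value is correct by (b). Thus $f\le_W\mathsf{lim}$. ∎

## 3. The lower bound

We show that $\mathsf{lim}\le_W\mathsf{DS}$. Given $p_s\to p$ in $\mathbb N^{\mathbb N}$, count the changes in each coordinate:
$$c_s(i)=|\{t<s: p_t(i)\ne p_{t+1}(i)\}|.$$
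The $c_s$ are pointwise nondecreasing in $s$ and converge to some $c\in\mathbb N^{\mathbb N}$. Let
$$L=\{(p_s{\restriction}n,\ s): n\le s\},$$
with pairs coded as numbers. Order its elements by lexicographic comparison of the words
$$w(n,s)=\big(c_s(0),\dots,c_s(n-1),\ \infty,\ s\big),$$
where $\infty$ exceeds every number. These words are distinct and none is a prefix of another. So $L$ is a linear order, and it is uniformly computable from $(p_s)$.

Call an element, or its word, *true* if $c_s{\restriction}n=c{\restriction}n$, and *false* otherwise. For a true element the first $n$ coordinates never change after stage $s$, so $p_s{\restriction}n=p{\restriction}n$. For true words,
$$w(n',s')<w(n,s)\iff n'>n\ \text{ or }\ (n'=n\text{ and }s'<s).\tag{1}$$
There is a true word for every $n$, so $L$ is ill-founded.

**A false word $w$ has only finitely many predecessors.** At the first place where $w$ differs from $c$, its entry is smaller than that of $c$. Since $c_t\to c$, for all sufficiently large $t$ and all $m\le t$ we have
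$$w<_{\rm lex}c_t<_{\rm lex}w(m,t).$$
The second inequality holds because $c_t(m)<\infty$. Only finitely many pairs $m\le t$ remain.

Hence every infinite descending sequence in $L$ consists of true elements. By (1), the lengths $n$ along it are nondecreasing and not eventually constant. Its first components are therefore arbitrarily long prefixes of $p$, and their union is $p$.

This proves $\mathsf{lim}\le_W\mathsf{DS}$ and completes the proof of Theorem 1. ∎

## 4. The hierarchy

Let $k\ge1$, and let $\boldsymbol\Gamma$ be $\boldsymbol\Sigma^0_k$, $\boldsymbol\Pi^0_k$ or $\boldsymbol\Delta^0_k$. In $\boldsymbol\Gamma\text{-}\mathsf{DS}$, the relation $\le_L$ is given by a $\boldsymbol\Gamma$-code. Equivalently, it is given by an oracle and a definition of that complexity relative to the oracle.

Let $\mathsf{lim}^{[k]}$ be the $k$-fold iterated limit. It maps an array $(r_{s_1,\dots,s_k})$ in $\mathbb N^{\mathbb N}$ to $\lim_{s_1}\cdots\lim_{s_k}r_{s_1,\dots,s_k}$, provided all these limits exist.

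We use Post's theorem and Shoenfield's limit lemma [7] in the following form. Both statements are uniform in the oracle $x$ and in indices.

- **(A)** The characteristic function of a $\Sigma^0_k(x)$ set is a $k$-fold limit of an $x$-computable array.
- **(B)** A $j$-fold limit of an $x$-computable array is computable from $x^{(j)}$, and every set computable from $x^{(j)}$ is $\Delta^0_{j+1}(x)$.

**Theorem 2** ([3, §5.1]). *For every $k\ge1$,*
$$\mathrm{Det}(\boldsymbol\Delta^0_k\text{-}\mathsf{DS})\equiv_W\mathrm{Det}(\boldsymbol\Sigma^0_k\text{-}\mathsf{DS})\equiv_W\mathsf{lim}^{[k]}.$$
*Consequently $\boldsymbol\Delta^0_k\text{-}\mathsf{DS}\le_W\boldsymbol\Sigma^0_k\text{-}\mathsf{DS}<_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}$, and the hierarchy does not collapse at any finite level.*

*Proof.* For the upper bound, repeat §2 with $\le_L$ a $\Sigma^0_k(x)$ relation. The strict order is also $\Sigma^0_k(x)$, since $a<_Lb$ means $a\le_Lb$ and $a\ne b$. Hence the set of finite descending sequences and the set of unsafe elements are both $\Sigma^0_k(x)$. By (A), one application of $\mathsf{lim}^{[k]}$ gives the characteristic function of their join. The same search then computes $z$.

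For the lower bound, let $x$ be an instance of $\mathsf{lim}^{[k]}$ with value $p$. Write $p=\lim_s p_s$, where the $p_s$ are the inner $(k-1)$-fold limits. By (B), the order built from $(p_s)$ in §3 is uniformly $\Delta^0_k(x)$. The union of the first components of any infinite descending sequence is still $p$. Thus $\mathsf{lim}^{[k]}\le_W\boldsymbol\Delta^0_k\text{-}\mathsf{DS}$.

The reductions between levels are conversions of codes. If $\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}\le_W\boldsymbol\Sigma^0_k\text{-}\mathsf{DS}$ held, the two bounds would give $\mathsf{lim}^{[k+1]}\le_W\mathsf{lim}^{[k]}$. By (A), $\mathsf{lim}^{[k+1]}$ has a computable instance with value $\emptyset^{(k+1)}$. By (B), the reduction would make this set computable from $\emptyset^{(k)}$, which is impossible. ∎

For completeness, the $\boldsymbol\Pi$ levels are covered by the equivalence $\boldsymbol\Pi^0_k\text{-}\mathsf{DS}\equiv_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}$. Here is the settling-time argument of [3, Theorem 5.11] for its nontrivial direction.

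Write the characteristic function of a $\Delta^0_{k+1}(x)$ order $L$ as $\lim_s q_s$, with $(q_s)$ computable from $x^{(k-1)}$. Replace each $a\in L$ by $(a,t)$, where $t$ is the least stage from which $q_s{\restriction}\{0,\dots,a\}^2$ is constant. The set of these pairs is $\Pi^0_k(x)$, since membership of $a$ in $L$ can be read from $q_t$. Compare $(a,t)$ and $(b,u)$ using $q_{\max(t,u)}(a,b)$. This gives a $\Pi^0_k(x)$ order, and the first projection is an isomorphism onto $L$.

## 5. Bad sequences

A finite or infinite sequence $y$ in a quasi-order $(Q,\preceq)$ is *bad* if $y(i)\not\preceq y(j)$ whenever $i<j$. The problem $\mathsf{BS}$ asks for an infinite bad sequence in a quasi-order on a subset of $\mathbb N$ that has one. The only change needed in §2 is to replace the safe elements by a maximal safe set.

**Theorem 3** ([4, Corollary 5.5]). $\mathrm{Det}(\mathsf{BS})\equiv_W\mathsf{lim}$.

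*Proof.* Bad sequences in a linear order are exactly the descending ones, so §3 gives the lower bound.

For the upper bound, keep the notation of §2, with $\Phi(x)$ now naming a quasi-order $Q$. For $A\subseteq Q$, let ${\uparrow}A$ be its upward closure. Call $A$ *safe* if no two finite bad sequences in ${\uparrow}A$ split. The empty set is safe, and a set is safe exactly when all its finite subsets are.

The unsafe finite sets are c.e. in $x$, so one application of $\mathsf{lim}$ decides safety for all finite sets. Run through $Q$ in numerical order, keeping an element whenever it forms a safe set together with those already kept. This computes a maximal safe set $U$. By maximality, $U={\uparrow}U$.

We claim that $U$ contains an infinite bad sequence. If not, any infinite bad sequence has only finitely many terms in $U$. Passing to a tail gives an infinite bad sequence $y$ disjoint from $U$. None of $y(1),y(2),\dots$ lies in the upward closed set ${\uparrow}(U\cup\{y(0)\})$. So every finite bad sequence in that set stays bad when followed by $y(1),y(2),\dots$, and hence has output contained in $z$. Thus $U\cup\{y(0)\}$ is safe, contradicting maximality.

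Fix an infinite bad sequence in $U$. No finite bad sequence in $U$ splits with any of its initial segments, so every finite bad sequence in $U$ has output contained in $z$. To compute $z(n)$, search for a finite bad sequence in $U$ whose output is defined at $n$. The claim guarantees that one exists. ∎
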